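\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fun}{\mathcal{L}^{q,p}_{W,s}(\Rn)}
\newcommand{\Hsp}{\HT^{s,p}(\Rn)}
\newcommand{\wave}{e^{it\sqrt{-\Delta}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Invariance of function spaces for decoupling]{A short proof of the invariance theorem for function spaces for decoupling}
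\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassell, Portal, Rozendaal and Yung showed that their function spaces $\fun$ are preserved by the Euclidean half-wave group, whereas some Fourier integral operators are unbounded on them if $p\neq q$. We give short proofs of both statements, for all $n\geq2$, $p,q\in[1,\infty)$ and $s\in\R$. The first proof uses a rescaling and the one-dimensional Fefferman--Stein inequality in place of parabolic Hardy spaces. The second uses a change of variables whose action on the test functions is known exactly, in place of a stationary phase expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to derive the invariance theorem for the function spaces for decoupling directly from the definition of these spaces.

\subsection{Setting}

For $p\neq2$, $n\geq 2$ and $t\neq0$, the half-wave propagator $\wave$ is unbounded on $L^{p}(\Rn)$. Smith \cite{Smith} for $p=1$, and Hassell, Portal and Rozendaal \cite{HPR} for general $p$, constructed substitutes $\HT^{p}_{FIO}(\Rn)$ on which Fourier integral operators (FIOs) of order zero do act boundedly. These spaces are built on the dyadic-parabolic decomposition used by Seeger, Sogge and Stein \cite{SSS}.

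The same decomposition appears in the decoupling inequalities of Bourgain and Demeter \cite{BD}, where the pieces are summed with an exponent $q$ that may differ from $p$. This led Rozendaal and Schippa \cite{RS} to spaces of Besov type with a separate angular exponent, and Hassell, Portal, Rozendaal and Yung \cite{HPRY} to the spaces $\fun$. The latter reduce to $\HT^{p}_{FIO}(\Rn)$ for $p=q$ and $s=0$. A recent survey is \cite{Portal}.

\subsection{Main results}

The norm of $\fun$ is
\begin{equation}\label{eq:norm}
\|f\|_{\fun}:=\|\rho(D)f\|_{p}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\Hsp}^{q}\,\ud\w\Big)^{1/q}.
\end{equation}
The symbol $\rho$ selects the low frequencies, $\ph_{\w}$ is supported in a paraboloid with axis $\w$, and $\Hsp$ is the Sobolev space for $p>1$ and the local Hardy--Sobolev space for $p=1$ (see Section \ref{subsec:spaces}). We give a new proof of the first main result of \cite{HPRY}, Theorem 1.1 there, in the following form.

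\begin{theorem}\label{thm:main}
Let $n\geq2$, $p,q\in[1,\infty)$ and $s\in\R$.
\begin{enumerate}
\item\label{it:main1} For each $t\in\R$, the operator $\wave$ is bounded on $\fun$, with norm $O((1+|t|)^{4n})$.
\item\label{it:main2} There is a compactly supported Fourier integral operator $T$ of order zero, depending only on $n$, which is unbounded on $\fun$ whenever $p\neq q$.
\end{enumerate}
\end{theorem}

Part \eqref{it:main1} is Theorem \ref{thm:bdd} below, and part \eqref{it:main2} is Theorem \ref{thm:unbdd}. As in \cite{HPRY}, the operator $T$ is a change of variables followed by a cutoff, although it is a different one. The exponent $4n$ is not optimized. The embedding and decoupling theorems in \cite{HPRY} are separate results, which we neither use nor reprove.

\subsection{Techniques}

We quote two substantial results, both classical: the Littlewood--Paley description of $\Hsp$, and the Fefferman--Stein maximal inequality on the real line.

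\subsubsection{The half-wave group}

On the support of $\ph_{\w}$ one compares $e^{it|\xi|}$ with the symbol $e^{it\w\cdot\xi}$ of a translation. This linearization goes back to \cite{SSS}, and it was used in the present way by Frey and Portal \cite{FP} for $1<p<\infty$. To include $p=1$, the proof in \cite{HPRY} introduces the parabolic Hardy spaces of \cite{CT}, shows that their norms agree with the classical ones for functions with Fourier support in a paraboloid, and then applies a multiplier theorem on homogeneous groups from \cite{FoSt}.

We keep the linearization and omit these three steps. After rescaling, the ordinary Littlewood--Paley pieces of $\ph_{\w}(D)f$ all have Fourier support in one compact set, on which the remaining symbols are uniformly smooth. A pointwise bound by one-dimensional maximal functions, Lemma \ref{lem:mult}, then handles all $p\geq1$ at once. This lemma is a simple case of the multiplier estimates for band-limited functions of Peetre \cite{Peetre}, Triebel \cite[Section 1.6]{Triebel} and Schmeisser \cite{Schmeisser}. We prove it in full, using the Plancherel--P\'olya--Nikol'skii argument in the manner of Marschall \cite{Marschall}.

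\subsubsection{The counterexample}

Waves with a common direction and separate locations add up in $\ell^{p}$, while waves with separate directions add up in $\ell^{q}$. This source of unboundedness was identified in \cite[Section 5.2]{HPRY}; see \cite{CNR} for an analogue on modulation spaces. In \cite{HPRY} the wave packets shrink and grow in number with the frequency, and the change of variables distorts them. Their images are analyzed by a stationary phase expansion with a frequency-dependent amplitude, which is written out for $n=2$ and $q<p$.

The new ingredient here is the choice of operator. Our diffeomorphism is a \emph{rigid rotation} on each of infinitely many spherical shells, with a different angle on each shell. It therefore maps a plane wave localized to a shell exactly to another such wave. The amplitudes and the number of waves can be kept fixed as the frequency tends to infinity, and a single norm computation, Proposition \ref{prop:plane}, covers both $q<p$ and $q>p$ in every dimension. That proposition is related to the discrete description of the norm in \cite[Proposition 2.4]{RS}, but it follows from an approximate identity estimate.

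\subsection{Organization}

Section \ref{sec:prelim} contains the definitions and two multiplier lemmas. The two parts of Theorem \ref{thm:main} are proved in Section \ref{sec:invariance}, independently of each other.

\subsection{Notation and terminology}

The dimension $n\geq2$ is fixed, and $\ud\w$ is the normalized surface measure on $S^{n-1}$. We write $\hat{\xi}=\xi/|\xi|$ and $\xi=(\xi_{1},\xi')\in\R\times\R^{n-1}$, and $B_{r}$ is the closed ball of radius $r$ around the origin. The Fourier transform is $\F f(\xi)=\wh{f}(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, and $m(D)f=\F^{-1}(m\wh{f}\,)$. We abbreviate $\|f\|_{p}=\|f\|_{L^{p}(\Rn)}$ and $\|(f_{j})_{j}\|_{L^{p}(\ell^{u})}=\|(\sum_{j}|f_{j}|^{u})^{1/u}\|_{p}$. The constants implicit in $\lesssim$ and $\eqsim$ may depend on $n$, $p$, $q$, $s$ and the fixed cutoff functions.

\section{Preliminaries}\label{sec:prelim}

This section recalls the function spaces and proves the multiplier estimates that we need.

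\subsection{Definition of the spaces}\label{subsec:spaces}

For $p\in[1,\infty)$ and $s\in\R$ let $\Hsp:=(1-\Delta)^{-s/2}\HT^{p}(\Rn)$, where $\HT^{p}(\Rn)=L^{p}(\Rn)$ if $p>1$, and $\HT^{1}(\Rn)$ is the local Hardy space. Fix a radial $\chi\in C^{\infty}_{c}(\Rn)$ with support in $B_{2}$ and $\chi=1$ on $B_{1}$. Set $\Psi(\xi):=\chi(\xi)-\chi(2\xi)$, $\Delta_{0}:=\chi(D)$, and $\Delta_{j}:=\Psi(2^{-j}D)$ for $j\geq1$. Then $\Sw(\Rn)\subseteq\Hsp$ continuously, and
\begin{equation}\label{eq:LP}
\|g\|_{\Hsp}\eqsim\|(2^{js}\Delta_{j}g)_{j\geq0}\|_{L^{p}(\ell^{2})}
\end{equation}
for $g\in\Sw'(\Rn)$; see \cite[Sections 2.3.3, 2.3.8, 2.5.6 and 2.5.8]{Triebel}. In particular, for $\la\geq4$,
\begin{equation}\label{eq:annulus}
\|g\|_{\Hsp}\eqsim\la^{s}\|g\|_{p}\quad\text{if }\supp(\wh{g})\subseteq\{\la/2\leq|\xi|\leq2\la\},
\end{equation}
because then only the $j$ with $\la/4\leq 2^{j}\leq4\la$ contribute to \eqref{eq:LP}.

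Let $\rho\in C^{\infty}_{c}(\Rn)$ be equal to $1$ on $B_{2}$, and let $(\ph_{\w})_{\w\in S^{n-1}}$ be any family as in \cite[Section 3.1]{HPRY}. The $\ph_{\w}$ are smooth, non-negative and jointly measurable in $(\w,\xi)$. Of the conditions imposed on them there, we use the following:
\begin{align}
\label{eq:phi1}&\supp(\ph_{\w})\subseteq\{\xi\in\Rn\mid|\xi|\geq1/4,\ |\hat{\xi}-\w|\leq|\xi|^{-1/2}\},\\
\label{eq:phi2}&|\partial^{\alpha}\ph_{\w}(\xi)|\leq C_{\alpha}|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}}\quad\text{for all }\alpha,\ \w\text{ and }\xi\neq0,\\
\label{eq:phi3}&\int_{S^{n-1}}\ph_{\w}(\xi)^{2}\,\ud\w=1\quad\text{for }|\xi|\geq1.
\end{align}

\begin{definition}
For $p,q\in[1,\infty)$ and $s\in\R$, the space $\fun$ is the set of $f\in\Sw'(\Rn)$ for which \eqref{eq:norm} is finite.
\end{definition}

By \eqref{eq:phi1} and \eqref{eq:phi2}, the operators $\ph_{\w}(D)$ are equicontinuous on $\Sw(\Rn)$. Hence
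\begin{equation}\label{eq:Schwartz}
\Sw(\Rn)\subseteq\fun\quad\text{continuously.}
\end{equation}

\subsection{Fourier multipliers}

Set $w(y):=\prod_{k=1}^{n}(1+y_{k}^{2})^{-1}$. If $m$ is smooth and supported in $B_{r}$, then applying $\prod_{k}(1-\partial_{k}^{2})^{2}$ to $m$ shows that
\begin{equation}\label{eq:kernel}
|\F^{-1}m(y)|\leq C_{r}\|m\|_{C^{4n}}\,w(y)^{2}\quad(y\in\Rn).
\end{equation}
Our first lemma is the standard estimate for the low frequencies.

\begin{lemma}\label{lem:low}
If $\zeta\in C^{\infty}_{c}(\Rn)$, then $\|\F^{-1}(\zeta e^{it|\cdot|})\|_{1}\leq C_{\zeta}(1+|t|)^{4n}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Choose $J\in\N$ with $\supp(\zeta)\subseteq B_{2^{J}}$. Then
\[
\zeta(\xi)e^{it|\xi|}=\zeta(\xi)+\sum_{j=-\infty}^{J}m_{j}(2^{-j}\xi),\qquad m_{j}(\eta):=\zeta(2^{j}\eta)\Psi(\eta)(e^{it2^{j}|\eta|}-1).
\]
Each $m_{j}$ is supported where $1/2\leq|\eta|\leq2$, and $\|m_{j}\|_{C^{4n}}\lesssim2^{j}(1+|t|)^{4n}$. Dilating a symbol does not change the $L^{1}$ norm of its kernel, so it remains to apply \eqref{eq:kernel} and sum over $j$.
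\end{proof}

This lemma also gives a meaning to $\wave f$ whenever $f\in\Sw'(\Rn)$ and $\rho(D)f\in L^{p}(\Rn)$. On $\rho(D)f$ the propagator acts by convolution with an integrable kernel, and on $(1-\rho)(D)f$ by a smooth symbol with bounded derivatives. It commutes with $\rho(D)$, $\Delta_{j}$ and $\ph_{\w}(D)$.

Let $M_{k}$ be the one-dimensional Hardy--Littlewood maximal operator in the variable $x_{k}$, and set $\M:=M_{1}\cdots M_{n}$. The Fefferman--Stein inequality \cite{FeSt} says that the maximal operator is bounded on $L^{v}(\R;\ell^{u})$ for $1<u,v<\infty$. Applying it in each variable gives
\begin{equation}\label{eq:FS}
\|(\M G_{j})_{j}\|_{L^{v}(\ell^{u})}\leq C_{u,v}\|(G_{j})_{j}\|_{L^{v}(\ell^{u})}.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $p\in[1,\infty)$ and $r>0$. For each $j\geq1$, let $A_{j}$ be a diagonal matrix with positive diagonal entries, let $m_{j}$ be smooth and supported in $B_{r}$, and let $g_{j}\in L^{p}(\Rn)$ satisfy $\supp(\wh{g_{j}})\subseteq A_{j}B_{r}$. Then
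\[
\|(m_{j}(A_{j}^{-1}D)g_{j})_{j}\|_{L^{p}(\ell^{2})}\leq C_{p,r}\sup_{j}\|m_{j}\|_{C^{4n}}\,\|(g_{j})_{j}\|_{L^{p}(\ell^{2})}.
\]
\end{lemma}

\begin{proof}
Normalize so that $\|m_{j}\|_{C^{4n}}\leq1$ for all $j$. By \eqref{eq:FS} with $v=2p$ and $u=4$, it suffices to prove that
\begin{equation}\label{eq:pointwise}
|m_{j}(A_{j}^{-1}D)g_{j}(x)|^{1/2}\lesssim\M(|g_{j}|^{1/2})(x)\quad(x\in\Rn),
\end{equation}
with a constant that depends only on $n$ and $r$. Since $\M$ commutes with dilations of the individual coordinates, we may assume that $A_{j}$ is the identity.

Fix $x$ and set $h(y):=\F^{-1}m_{j}(y)\,g_{j}(x-y)$. This function is integrable and $\supp(\wh{h})\subseteq B_{2r}$, so Fourier inversion yields $\|h\|_{\infty}\lesssim\|h\|_{1}$. Therefore
\[
\|h\|_{1}\leq\|h\|_{\infty}^{1/2}\int_{\Rn}|h|^{1/2}\lesssim\|h\|_{1}^{1/2}\int_{\Rn}|h|^{1/2}.
\]
Divide by $\|h\|_{1}^{1/2}$, if it is nonzero, and use \eqref{eq:kernel}:
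\[
|m_{j}(D)g_{j}(x)|^{1/2}\leq\|h\|_{1}^{1/2}\lesssim\int_{\Rn}w(y)|g_{j}(x-y)|^{1/2}\ud y\leq\pi^{n}\M(|g_{j}|^{1/2})(x).
\]
The last step holds because $(1+y_{k}^{2})^{-1}$ is even and decreasing in $|y_{k}|$, with integral $\pi$, so that convolution with it is dominated by $\pi M_{k}$.
\end{proof}

\section{Boundedness and unboundedness of Fourier integral operators}\label{sec:invariance}

We now prove Theorem \ref{thm:main}, starting with the positive statement.

\subsection{Boundedness of the half-wave group}

\begin{theorem}\label{thm:bdd}
Let $p,q\in[1,\infty)$ and $s\in\R$. Then
\[
\|\wave f\|_{\fun}\lesssim(1+|t|)^{4n}\|f\|_{\fun}
\]
for all $t\in\R$ and $f\in\fun$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:low} takes care of the term $\rho(D)f$ in \eqref{eq:norm}. Since $|\xi|\,|\hat{\xi}-\w|^{2}=2(|\xi|-\w\cdot\xi)$, condition \eqref{eq:phi1} places the Fourier support of $\ph_{\w}(D)f$ in the paraboloid
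\[
P_{\w}:=\{\xi\in\Rn\mid|\xi|-\w\cdot\xi\leq1/2\}.
\]
It therefore suffices to show, uniformly in $\w$, that
\begin{equation}\label{eq:paraboloid}
\|\wave g\|_{\Hsp}\lesssim(1+|t|)^{4n}\|g\|_{\Hsp}\quad\text{if }\supp(\wh{g})\subseteq P_{\w}.
\end{equation}
We use the norm on the right of \eqref{eq:LP}. It is rotation invariant, so we may take $\w=e_{1}$. Write $g_{j}:=2^{js}\Delta_{j}g$. The term $g_{0}$ is again covered by Lemma \ref{lem:low}.

Let $j\geq1$ and $\xi\in\supp(\wh{g_{j}})$. Then $1\leq2^{j-1}\leq|\xi|\leq2^{j+1}$ and $|\xi|-\xi_{1}\leq1/2$, so
\[
2^{j-2}\leq\xi_{1}\leq2^{j+1}\quad\text{and}\quad|\xi'|^{2}=(|\xi|-\xi_{1})(|\xi|+\xi_{1})\leq2^{j+1}.
\]
Set $A_{j}\eta:=(2^{j}\eta_{1},2^{j/2}\eta')$. We have shown that $\supp(\wh{g_{j}})\subseteq A_{j}K$, where
\[
K:=\{\eta\in\Rn\mid1/4\leq\eta_{1}\leq2,\ |\eta'|^{2}\leq2\}.
\]
Moreover, if $\xi=A_{j}\eta$ and $\eta_{1}>0$, then
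\[
|\xi|-\xi_{1}=\frac{|\xi'|^{2}}{\xi_{1}+|\xi|}=\phi(\eta,2^{-j}),\qquad\phi(\eta,\varepsilon):=\frac{|\eta'|^{2}}{\eta_{1}+\sqrt{\eta_{1}^{2}+\varepsilon|\eta'|^{2}}}.
\]
Fix a $\zeta\in C^{\infty}_{c}(\{\eta_{1}>0\})$ which equals $1$ near $K$, and set $m_{j}(\eta):=\zeta(\eta)e^{it\phi(\eta,2^{-j})}$. The function $\phi$ is smooth on $\{\eta_{1}>0\}\times[0,1]$, so $\sup_{j}\|m_{j}\|_{C^{4n}}\lesssim(1+|t|)^{4n}$. By construction,
\[
\wave g_{j}(x)=\big(m_{j}(A_{j}^{-1}D)g_{j}\big)(x+te_{1}).
\]
The translation is the same for all $j\geq1$, so it does not affect the $L^{p}(\ell^{2})$ norm. Lemma \ref{lem:mult} now gives \eqref{eq:paraboloid}.
\end{proof}

\subsection{Unboundedness of a change of variables when $p\neq q$}

Choose a real-valued $\beta\in C^{\infty}_{c}((1/2,1))$ with $\beta=1$ on $[2/3,3/4]$, and set
\[
\theta(x):=\sum_{k=1}^{\infty}e^{-k^{2}}\beta(2^{k}|x|)\quad(x\in\Rn).
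\]
The terms have disjoint supports, and for each $L\in\N$ the $k$-th term has $C^{L}$ norm $O(e^{-k^{2}}2^{kL})$. So $\theta$ is smooth and radial, and it takes the constant value $e^{-k^{2}}$ on the shell
\[
U_{k}:=\{x\in\Rn\mid2/3<2^{k}|x|<3/4\}.
\]
Let $R_{\vartheta}$ be the rotation through the angle $\vartheta$ in the $(x_{1},x_{2})$-plane, and set $\kappa(x):=R_{\theta(x)}x$. Since $|\kappa(x)|=|x|$, the map $\kappa$ is a diffeomorphism of $\Rn$, with inverse $x\mapsto R_{-\theta(x)}x$. Define
\[
Tf(x):=\chi(x)f(\kappa(x))=(2\pi)^{-n}\int_{\Rn}e^{i\kappa(x)\cdot\eta}\chi(x)\wh{f}(\eta)\ud\eta.
\]
The mixed Hessian of the phase is the invertible matrix $d\kappa(x)$, so $T$ is a Fourier integral operator of order zero associated with a canonical graph. Its Schwartz kernel is supported in $B_{2}\times B_{2}$.

\begin{theorem}\label{thm:unbdd}
Let $p,q\in[1,\infty)$ and $s\in\R$. If $\|Tf\|_{\fun}\lesssim\|f\|_{\fun}$ for all $f\in C^{\infty}_{c}(\Rn)$, then $p=q$.
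\end{theorem}

We will test $T$ on sums of localized plane waves, one on each shell. The following proposition computes the norm of such sums. Set $\mu(r):=\frac{n-1}{2}(\frac{1}{2}-\frac{1}{r})$ for $r\in[1,\infty]$.

\begin{proposition}\label{prop:plane}
Let $p,q\in[1,\infty)$ and $s\in\R$. Let $\nu_{1},\ldots,\nu_{N}\in S^{n-1}$ be distinct, and let $a_{1},\ldots,a_{N}\in\Sw(\Rn)$ be nonzero. Then, for all sufficiently large $\la$,
\[
\Big\|\sum_{k=1}^{N}e^{i\la\nu_{k}\cdot x}a_{k}\Big\|_{\fun}\eqsim\la^{s+\mu(q)}\Big(\sum_{k=1}^{N}\|a_{k}\|_{p}^{q}\Big)^{1/q}.
\]
The implicit constants are independent of $N$, the $\nu_{k}$ and the $a_{k}$, although the threshold for $\la$ is not.
\end{proposition}

\begin{proof}
In this proof, only the threshold for $\la$ and the constants in $O(\cdot)$ may depend on $N$, the $\nu_{k}$ and the $a_{k}$.

\emph{Separating the directions.} Set $v_{k}:=e^{i\la\nu_{k}\cdot x}\chi(\la^{-1/2}D)a_{k}$. Every Schwartz seminorm of $a_{k}-\chi(\la^{-1/2}D)a_{k}$ is $O(\la^{-L})$ for all $L$, and modulation costs only a fixed power of $\la$ in each seminorm. By \eqref{eq:Schwartz}, we may thus replace the sum in the statement by $v:=\sum_{k}v_{k}$.

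For $\xi\in\supp(\wh{v_{k}})$ one has $|\xi-\la\nu_{k}|\leq2\la^{1/2}$, and so $\la/2\leq|\xi|\leq2\la$ and $|\hat{\xi}-\nu_{k}|\leq4\la^{-1/2}$. By \eqref{eq:phi1}, both $\ph_{\w}(D)v_{k}$ and $\ph_{\w}(\la\nu_{k})$ vanish unless $\w$ lies in the cap
\[
E_{k}:=\{\w\in S^{n-1}\mid|\w-\nu_{k}|\leq6\la^{-1/2}\},
\]
which has measure $\lesssim\la^{-(n-1)/2}$. For large $\la$ these caps are disjoint and $\rho(D)v=0$. Hence \eqref{eq:annulus} yields
\begin{equation}\label{eq:caps}
\|v\|_{\fun}^{q}\eqsim\la^{sq}\sum_{k=1}^{N}\int_{E_{k}}\|\ph_{\w}(D)v_{k}\|_{p}^{q}\,\ud\w.
\end{equation}

\emph{A single direction.} Set $m(\eta):=\ph_{\w}(\la\nu_{k}+\la^{1/2}\eta)\chi(\eta)$. Then $\|m\|_{C^{4n}}\lesssim\la^{(n-1)/4}$, by \eqref{eq:phi2}, and
\[
\ph_{\w}(D)v_{k}(x)=e^{i\la\nu_{k}\cdot x}\int_{\Rn}\F^{-1}m(y)\,a_{k}(x-\la^{-1/2}y)\ud y.
\]
Now $\int\F^{-1}m=m(0)=\ph_{\w}(\la\nu_{k})$ and $\|a_{k}(\cdot-z)-a_{k}\|_{p}\leq|z|\,\|\nabla a_{k}\|_{p}$. Since $|y|w(y)^{2}$ is integrable, \eqref{eq:kernel} shows that
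\begin{equation}\label{eq:single}
\|\ph_{\w}(D)v_{k}\|_{p}=\ph_{\w}(\la\nu_{k})\|a_{k}\|_{p}+O(\la^{\frac{n-1}{4}-\frac{1}{2}}),
\end{equation}
uniformly in $\w$.

Let $c(r)$ be the $L^{r}(E_{k})$ norm of $\w\mapsto\ph_{\w}(\la\nu_{k})$. By \eqref{eq:phi2} and the size of $E_{k}$, one has $c(r)\lesssim\la^{\mu(r)}$ for all $r\in[1,\infty]$. On the other hand, \eqref{eq:phi3} and H\"older's inequality give $1\leq c(q)c(q')$, and $\mu(q')=-\mu(q)$. So $c(q)\eqsim\la^{\mu(q)}$. Taking the $L^{q}(E_{k})$ norm in \eqref{eq:single}, we find for large $\la$ that
\[
\Big(\int_{E_{k}}\|\ph_{\w}(D)v_{k}\|_{p}^{q}\,\ud\w\Big)^{1/q}=c(q)\|a_{k}\|_{p}+O(\la^{\mu(q)-\frac{1}{2}})\eqsim\la^{\mu(q)}\|a_{k}\|_{p}.
\]
Inserting this into \eqref{eq:caps} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbdd}]
For each $k\geq1$, choose a radial $a_{k}\in C^{\infty}_{c}(U_{k})$ with $\|a_{k}\|_{p}=1$. On $U_{k}$ one has $\chi=1$, and $\kappa$ is the rotation $Q_{k}:=R_{e^{-k^{2}}}$. Hence
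\[
T(e^{i\la\nu\cdot x}a_{k})=e^{i\la(Q_{k}^{-1}\nu)\cdot x}a_{k}
\]
for all $\nu\in S^{n-1}$ and $\la>0$. Fix $N\in\N$ and set
\[
u_{l}:=\sum_{k=1}^{N}e^{i\la(Q_{k}^{-l}e_{1})\cdot x}a_{k}\quad(l=-1,0,1),
\]
so that $Tu_{-1}=u_{0}$ and $Tu_{0}=u_{1}$.

The function $u_{0}=e^{i\la x_{1}}\sum_{k\leq N}a_{k}$ is a single wave, whose amplitude has $L^{p}$ norm $N^{1/p}$ because the shells are disjoint. Each of $u_{1}$ and $u_{-1}$ consists of $N$ waves with distinct directions, because the angles $e^{-k^{2}}\in(0,1)$ are distinct. For large $\la$, Proposition \ref{prop:plane} therefore gives
\[
\|u_{0}\|_{\fun}\eqsim\la^{s+\mu(q)}N^{1/p}\quad\text{and}\quad\|u_{\pm1}\|_{\fun}\eqsim\la^{s+\mu(q)}N^{1/q},
\]
with constants independent of $N$. The assumed bound, applied to $u_{0}$ and to $u_{-1}$, implies that $N^{1/q}\lesssim N^{1/p}$ and $N^{1/p}\lesssim N^{1/q}$. Since $N$ is arbitrary, $p=q$.
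\end{proof}

\end{document}
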